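# The largest exactness constant in dimension $n$

Claude

*Autonomous unpublished manuscript*

**Plan**

Introduction

§1. Tensors of rank $n$.

§2. How close to the upper bound can one get?

§3. On separated families of $n$-dimensional operator spaces.

§4. On the remaining gap.

## Introduction

This paper concerns the size of the exactness constant
$$d_{SK}(E)=\inf\{d_{cb}(E,F)\mid F\subset M_k,\ k\ge1\}$$
of a finite dimensional operator space $E$. Let $OS_n$ be the set of $n$-dimensional operator spaces, and let $\alpha_n=\sup\{d_{SK}(E)\mid E\in OS_n\}$. In [P1], where $d_{SK}$ was introduced, Pisier showed that
$$\frac{n}{2\sqrt{n-1}}\le d_{SK}(E_1^n)\le\alpha_n\le\sqrt n,$$
where $E_1^n=\max(\ell_1^n)$. The outer bounds differ by a factor of almost $2$.

The same gap occurs in a related problem. Let $\rho_n$ be the supremum of $\|t\|_{\max}/\|t\|_{\min}$ over all nonzero tensors $t$ of rank at most $n$ in a product of two $C^*$-algebras. For $B(H)\otimes B(H)$, Junge and Pisier [JP] obtained the upper bound $\sqrt n$ and a lower bound of the same order. Valette [V], for certain $n$, and Haagerup and Thorbjørnsen [HT], for all $n$, raised the lower bound to $n/(2\sqrt{n-1})$. See [P3] for an account, and Lee [L] for the extreme case $d_{SK}(E)=\sqrt n$. To my knowledge, these were the best estimates available for $\alpha_n$ and $\rho_n$.

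We improve both sides. Our main result (Theorems 1 and 4 and Corollary 3) is that for all $n\ge2$
$$\boxed{\ \frac12\sqrt{n+2}\ \le\ \alpha_n\ \le\ \rho_n\ \le\ \frac12\sqrt{n+2+\frac1n}\ =\ \frac{n+1}{2\sqrt n}\ }$$
The two ends differ by less than $\frac14n^{-3/2}$. In particular, the asymptotically optimal constant in the bound $d_{SK}(E)\le c\sqrt n$ is $c=1/2$.

We also compute two constants exactly. First, $d_{SK}(E_1^n)=n/(2\sqrt{n-1})$. Second, for $n\ge3$ a "spherical" analogue $Z_n$ of $E_1^n$ has the strictly larger constant $\frac12\sqrt{n+2}$. For the operator Hilbert space we obtain
$$n+2\le 4\,d_{SK}(OH_n)^4\le n+2+\frac1n .$$

In section 3 we turn to a question raised after Corollary 13 of [P1]. Let $\delta_n$ be the supremum of the numbers $\delta$ for which $OS_n$ contains an infinite sequence with mutual distances $d_{cb}\ge\delta$. The question is whether $\delta_n$ equals the diameter $n$ of $OS_n$, and if not, what its value is. We show that
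$$n+2\le4\delta_n\le n+2+\frac1n .$$

We do not determine $\alpha_n$ exactly. The natural candidate is $\frac12\sqrt{n+2}$. In section 4 we prove that this is the optimal bound for tensors normed by a trace vector. We also show that it is not the value of $\alpha_2$, because $d_{SK}(OH_2)>1$. For $n\ge3$ the question remains open.

**Notation.** We write $B=B(\ell_2)$, and $K$ for the compact operators. An unlabelled norm on a tensor product is the minimal one. Recall that $\|\sum a_i\otimes\bar b_i\|$ is the norm of $Q\mapsto\sum a_iQb_i^*$ on the Hilbert–Schmidt operators. So for matrices, with $\operatorname{tr}$ the normalized trace,
$$\Big\|\sum a_i\otimes\bar b_i\Big\|\ge\Big|\sum\operatorname{tr}(a_ib_i^*)\Big|.\tag1$$
The usual trace is denoted by $\operatorname{Tr}$. The basis $(\theta_i)$ of $OH_n$ satisfies
$$\Big\|\sum a_i\otimes\theta_i\Big\|^2=\Big\|\sum a_i\otimes\bar a_i\Big\|.\tag2$$
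If $I$ is a closed ideal of a unital $C^*$-algebra and $(p_\lambda)$ is an approximate unit of $I$, then
$$\|a+I\|=\lim_\lambda\|(1-p_\lambda)a\|.\tag3$$

By [P1, Theorem 1], $d_{SK}(E)$ is the least $C$ such that
$$\operatorname{dist}(\hat t,K\otimes E)\le C\|t\|\tag4$$
for every $\hat t\in B\otimes E$, where $t$ is the image of $\hat t$ in $(B/K)\otimes E$. In particular $d_{SK}(F)=1$ for every finite dimensional subspace $F$ of an exact $C^*$-algebra.

## §1. Tensors of rank $n$.

**Theorem 1.** *Let $A_1,A_2$ be $C^*$-algebras and let $t=\sum_1^na_i\otimes b_i\in A_1\otimes A_2$. Then*
$$\|t\|_{\max}\le\frac{n+1}{2\sqrt n}\,\|t\|_{\min}.$$

The proof starts from the bound $\sqrt n$ and applies it to polynomials in $t^*t$. That bound is essentially in [JP]. We give a direct proof in the form we need.

**Lemma 2.** *If $s\in A_1\otimes A_2$ is self-adjoint and has rank $r$, then $\|s\|_{\max}\le\sqrt r\,\|s\|_{\min}$.*

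**Proof.** Let $A_1$ and $A_2$ act on a Hilbert space by commuting representations, and let $\xi$ be a unit vector. Write $s=\sum_1^ra_j\otimes b_j$.

Two positive semidefinite Hermitian forms on a finite dimensional space can be diagonalized simultaneously. After a change of basis in $\operatorname{span}(a_j)$, we may therefore assume that both $(a_j\xi)$ and $(a_j^*\xi)$ are orthogonal families. Applying $s$ and $s^*$ to $\xi\otimes\xi$ gives
$$\sum\|a_j\xi\|^2\|b_j\xi\|^2\le\|s\|_{\min}^2,\qquad\sum\|a_j^*\xi\|^2\|b_j^*\xi\|^2\le\|s\|_{\min}^2 .$$
Let $c_j=\langle a_jb_j\xi,\xi\rangle$. Since $a_j$ and $b_j$ commute, $c_j=\langle b_j\xi,a_j^*\xi\rangle=\langle a_j\xi,b_j^*\xi\rangle$. Hence
$$|c_j|^2\le\|a_j\xi\|\,\|b_j\xi\|\cdot\|a_j^*\xi\|\,\|b_j^*\xi\|.$$
By Cauchy–Schwarz, $\sum|c_j|^2\le\|s\|_{\min}^2$, so $|\sum c_j|\le\sqrt r\|s\|_{\min}$. Since $s=s^*$, the supremum of $|\sum c_j|$ over all representations and all $\xi$ is $\|s\|_{\max}$. ∎

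**Proof of Theorem 1.** Adjoining units changes neither norm, so we assume the algebras unital. Normalize $\|t\|_{\min}=1$ and write $\|t\|_{\max}=\frac12(w+w^{-1})$ with $w\ge1$.

Let $T_{2k}$ be the Chebyshev polynomial of degree $2k$. It is even, so $T_{2k}(x)=q_k(x^2)$ for a real polynomial $q_k$ of degree $k$. Put $s_k=q_k(t^*t)$. Since $|q_k|\le1$ on $[0,1]$, we have $\|s_k\|_{\min}\le1$. On the other hand, $\|t\|_{\max}^2$ belongs to the spectrum of $t^*t$ in $A_1\otimes_{\max}A_2$. Hence
$$\|s_k\|_{\max}\ge T_{2k}\Big(\frac{w+w^{-1}}2\Big)=\frac{w^{2k}+w^{-2k}}2 .$$
The rank of $s_k$ is at most $1+n^2+\dots+n^{2k}\le(k+1)n^{2k}$. Lemma 2 now gives
$$w^{2k}\le2\sqrt{k+1}\;n^k .$$
Letting $k\to\infty$, we find $w\le\sqrt n$, which is the assertion. ∎

**Remark.** Using Chebyshev polynomials to convert growth into spectral information is a familiar device for random walks (Carne [Ca]). Theorem 1 is an analogue of Brooks's inequality between volume growth and the spectrum [Br], with tensor rank in the role of volume.

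**Corollary 3.** *We have $\alpha_n\le\rho_n$ and $d_{SK}(OH_n)\le\rho_n^{1/2}$.*

**Proof.** Let $E$ be an $n$-dimensional subspace of a unital $C^*$-algebra $A$. Let $(p_k)$ be finite rank projections increasing to $1$ in $B$. Consider $\hat t\in B\otimes E$, with image $t\in(B/K)\otimes E$. Then
$$\operatorname{dist}(\hat t,K\otimes E)\le\lim_k\|((1-p_k)\otimes1)\hat t\|.\tag5$$
By (3), the right side is the norm of $\hat t$ modulo $K\otimes_{\min}A$. This quotient norm defines a $C^*$-seminorm on $(B/K)\otimes A$. So the right side is at most $\|t\|_{\max}\le\rho_n\|t\|_{\min}$, and (4) gives $d_{SK}(E)\le\rho_n$.

Now let $E=OH_n$ and $\hat t=\sum\hat a_i\otimes\theta_i$, and let $a_i\in B/K$ be the class of $\hat a_i$. By (2), the square of the right side of (5) equals
$$\lim_k\Big\|\big((1-p_k)\otimes(1-\bar p_k)\big)\sum\hat a_i\otimes\overline{\hat a_i}\Big\|.$$
By (3), this is the norm of $\sum\hat a_i\otimes\overline{\hat a_i}$ modulo the closed ideal of $B\otimes_{\min}\bar B$ generated by $K\otimes\bar B$ and $B\otimes\bar K$. That quotient norm defines a $C^*$-seminorm on $(B/K)\otimes\overline{(B/K)}$. So the limit is at most $\rho_n\|\sum a_i\otimes\bar a_i\|=\rho_n\|t\|^2$. ∎

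## §2. How close to the upper bound can one get?

Call an $n$-tuple of operators $b=(b_i)$ *spherical* if
$$\sum b_i^*b_i=\sum b_ib_i^*=1 .$$
If $b$ is spherical, so is $\bar b$. So is $gb$ for every $g\in U(n)$, where $(gb)_i=\sum_jg_{ij}b_j$.

Let $Z_n$ be the span of the generators $z_1,\dots,z_n$ of the universal $C^*$-algebra for these two relations. Thus
$$\Big\|\sum z_i\otimes a_i\Big\|=\sup_{b\ \rm spherical}\Big\|\sum b_i\otimes a_i\Big\|.$$
The same formula with tuples of unitaries in place of spherical tuples defines $E_1^n$.

**Theorem 4.** *For $n\ge3$,*
$$d_{SK}(Z_n)=\frac{\sqrt{n+2}}2\qquad\text{and}\qquad d_{SK}(OH_n)\ge\Big(\frac{n+2}4\Big)^{1/4}.$$
*For $n\ge2$, $\ d_{SK}(E_1^n)=n/(2\sqrt{n-1})$.*

For $n=2$ the lower bounds announced in the introduction are trivial.

As in [P1], the lower bounds rest on Wassermann's lifting argument [W]. Fix a nontrivial ultrafilter $\mathcal U$ on $\mathbf N$. A *tracial ultraproduct* is an algebra
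$$\mathcal M=\ell_\infty\{M_{d_k}\}/I,\qquad I=\{(y_k)\mid\lim\nolimits_{\mathcal U}\operatorname{tr}(y_k^*y_k)=0\},$$
equipped with its faithful trace $\tau=\lim_{\mathcal U}\operatorname{tr}$.

**Lemma 5.** *Let $a_1,\dots,a_n\in\mathcal M$ be represented by bounded sequences $(a_i^k)_k$. Let $e_1,\dots,e_n$ belong to a finite dimensional operator space $E$, and let $\varepsilon>0$. There are contractions $c_k\in M_{d_k}$ such that the sequences $y_i^k=c_ka_i^k$ still represent the $a_i$, and*
$$\sup_k\Big\|\sum_iy_i^k\otimes e_i\Big\|\le d_{SK}(E)\Big\|\sum a_i\otimes e_i\Big\|+\varepsilon.\tag6$$
*Consequently, for all $\xi,\eta\in\mathcal M$,*
$$\Big|\sum\tau(a_i\xi a_i^*\eta^*)\Big|\le d_{SK}(OH_n)^2\,\Big\|\sum a_i\otimes\bar a_i\Big\|\,\|\xi\|_2\|\eta\|_2.\tag7$$

**Proof.** Let $(p_\lambda)$ be an approximate unit of $I$ and let $\hat a_i=(a_i^k)_k$. If $E\subset M_r$, then (3), applied in $M_r(\ell_\infty\{M_{d_k}\})$, gives
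$$\lim_\lambda\Big\|\sum(1-p_\lambda)\hat a_i\otimes e_i\Big\|=\Big\|\sum a_i\otimes e_i\Big\|.$$
For general $E$ it follows that the upper limit is at most $d_{SK}(E)\|\sum a_i\otimes e_i\|$. Taking $(c_k)=1-p_\lambda$ with $\lambda$ large proves (6).

For (7), take $e_i=\theta_i$ and represent $\xi,\eta$ by bounded sequences. The left side of (7) equals
$$\lim_{\mathcal U}\Big|\sum_i\operatorname{tr}\big(y_i^k\xi^k(y_i^k)^*(\eta^k)^*\big)\Big|\le\sup_k\Big\|\sum_iy_i^k\otimes\overline{y_i^k}\Big\|\,\|\xi\|_2\|\eta\|_2 .$$
Now apply (2) and (6), and let $\varepsilon\to0$. ∎

In place of the free group we use Wang's free orthogonal quantum group. Let $n\ge3$. Let $C(O_n^+)$ be the universal $C^*$-algebra generated by the self-adjoint entries of a unitary $n\times n$ matrix $(u_{ij})$, and let $h$ be its Haar trace. Let $C_r(O_n^+)$ be the image of $C(O_n^+)$ in the GNS representation of $h$, and $\tau$ the induced faithful trace.

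Denote by $x_i$ the image of $u_{1i}$ in $C_r(O_n^+)$. Both $(u_{1i})$ and $(x_i)$ are spherical. Put
$$\mu=\frac2{\sqrt{n+2}} .$$
We use four known facts.

**(A)** (Banica–Collins [BC].) There are real numbers $c_\pi$, indexed by the noncrossing pairings $\pi$ of $\{1,\dots,k\}$, such that
$$\tau(x_{i_1}\cdots x_{i_k})=\sum_\pi c_\pi\,\delta_\pi(i_1,\dots,i_k).$$
Here $\delta_\pi$ equals $1$ if paired indices agree, and $0$ otherwise. In particular $\sum_\pi c_\pi=\tau(x_1^k)$ and $\tau(x_ix_j)=\delta_{ij}/n$.

**(B)** (Banica–Collins–Zinn-Justin [BCZ].) The distribution of $x_1$ has support $[-\mu,\mu]$.

**(C)** (Bhattacharya–Wang [BW] for $n\ne3$, Chirvasitu [Ch] for all $n$.) The trace $h$ is amenable. That is, there are unital completely positive maps $\varphi_k:C(O_n^+)\to M_{d_k}$ which induce a trace preserving $*$-homomorphism into the tracial ultraproduct $\mathcal M$. Thus $C_r(O_n^+)\subset\mathcal M$, and $x_i$ is represented by $(\varphi_k(u_{1i}))_k$.

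**(D)** (Vaes–Vergnioux [VV].) The algebra $C_r(O_n^+)$ is exact.

The next lemma replaces Fell's absorption principle.

**Lemma 6.** *Let $b$ be a spherical $n$-tuple on $H$. Then*

*(i) $\|\sum x_i\otimes b_i\|=\mu$;*

*(ii) the linear map $x_i\mapsto b_i$ has c.b. norm at most $1/\mu$.*

**Proof.** Let $Y=\sum x_i\otimes b_i$, $\ \mathbb E=\tau\otimes\mathrm{id}$ and $m_k=\tau(x_1^{2k})$. We claim that for all $k\ge0$
$$\mathbb E\big((Y^*Y)^k\big)=\mathbb E\big((YY^*)^k\big)=m_k1,\qquad\mathbb E\big((x_j\otimes1)Y(Y^*Y)^k\big)=m_{k+1}b_j.\tag8$$

Expand each expression using (A). Consider a word in which letters $b$ and $b^*$ alternate, summed over all indices compatible with a noncrossing pairing. Some pair consists of adjacent letters. A spherical relation removes it and leaves a sum of the same kind. By induction the sum equals $1$. This proves the first two identities.

In the third, the position of $x_j$ is paired with a position carrying an unstarred $b$, whose index must be $j$. The letters to its left are paired among themselves, and so are the letters to its right. Both groups sum to $1$, leaving $b_j$. This proves (8).

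Since $\mathbb E$ is faithful on $C_r(O_n^+)\otimes_{\min}B(H)$, (8) shows that $Y^*Y$ and $x_1^2$ have the same spectrum. So (i) follows from (B).

We turn to (ii). The moments in (A) are real and the $x_i$ are self-adjoint, so reversing a word does not change its trace. As $\tau$ is faithful, reversal defines a trace preserving linear $*$-antiautomorphism $y\mapsto y^\circ$ of the $*$-algebra generated by the $x_i$.

Put $F_1=Y(Y^*Y)^k$ and $F_2=(Y^*Y)^k$. Let $G_1,G_2$ be obtained from them by applying $\circ$ to the first tensor factor. Define
$$\Psi(y)=\mathbb E\big(G_1(y\otimes1)G_2\big).$$
By Stinespring's dilation of $\mathbb E$, we have $\|\Psi\|_{cb}^2\le\|\mathbb E(G_1G_1^*)\|\,\|\mathbb E(G_2^*G_2)\|$. The trace property gives
$$\tau(y_1^\circ y_2^\circ)=\tau(y_1y_2),\qquad\tau(y_1^\circ x_jy_2^\circ)=\tau(x_jy_1y_2).$$
Hence, by (8),
$$\mathbb E(G_1G_1^*)=\mathbb E(F_1F_1^*)=m_{2k+1}1,\qquad\mathbb E(G_2^*G_2)=\mathbb E(F_2^*F_2)=m_{2k}1,$$
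$$\Psi(x_j)=\mathbb E\big((x_j\otimes1)F_1F_2\big)=m_{2k+1}b_j .$$
So the map $x_j\mapsto b_j$ has c.b. norm at most $(m_{2k}/m_{2k+1})^{1/2}$. By (B), this tends to $1/\mu$ as $k\to\infty$. ∎

**Proof of Theorem 4.** The map $z_i\mapsto x_i$ is completely contractive. By Lemma 6 (ii), its inverse has c.b. norm at most $1/\mu$. By (D) it follows that $d_{SK}(Z_n)\le1/\mu$.

For the converse, apply Lemma 5 with $a_i=x_i$, $\ a_i^k=\varphi_k(u_{1i})$ and $e_i=z_i$. By Lemma 6 (i), the matrices $y_i^k=c_k\varphi_k(u_{1i})$ satisfy
$$\Big\|\sum_iy_i^k\otimes z_i\Big\|\le\mu\,d_{SK}(Z_n)+\varepsilon .$$
Since $(\overline{u_{1i}})$ is spherical, the map $z_i\mapsto\overline{y_i^k}$ is completely contractive. So by (1),
$$1=\sum\tau(x_i^2)=\lim_{\mathcal U}\sum_i\operatorname{tr}\big(y_i^k(y_i^k)^*\big)\le\mu\,d_{SK}(Z_n)+\varepsilon .$$
Hence $d_{SK}(Z_n)=1/\mu$.

Next, $\|\sum x_i\otimes\bar x_i\|=\mu$ by Lemma 6 (i). So (7), with $a_i=x_i$ and $\xi=\eta=1$, gives $d_{SK}(OH_n)^2\ge1/\mu$.

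It remains to treat $E_1^n$. The lower bound is [P1, Theorem 7]. The upper bound needs only Fell's principle and may well be known to specialists.

Let $g_1,\dots,g_n$ generate the free group $\mathbf F_n$, let $\lambda$ be its regular representation, and let $S=\sum\lambda(g_i)$. By [AO], $\|S\|=2\sqrt{n-1}$. Let $\xi$ and $\eta$ be the unit vectors positively proportional to $(S^*S)^k\delta_e$ and $S(S^*S)^k\delta_e$. Both are invariant under permutations of the generators. Hence $\langle\lambda(g_i)\xi,\eta\rangle=\|S\xi\|/n$ for every $i$. Moreover $\|S\xi\|\to\|S\|$ as $k\to\infty$, because the canonical trace is faithful.

For any unitaries $v_i$, Fell's principle followed by a compression gives
$$\Big\|\sum\lambda(g_i)\otimes a_i\Big\|=\Big\|\sum\lambda(g_i)\otimes v_i\otimes a_i\Big\|\ge\frac{\|S\xi\|}n\Big\|\sum v_i\otimes a_i\Big\|.$$
Therefore $d_{cb}(E_1^n,\operatorname{span}\lambda(g_i))\le n/(2\sqrt{n-1})$. Since $C_\lambda^*(\mathbf F_n)$ is exact, the proof is complete. ∎

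The bounds are close enough to answer the inverse question exactly.

**Corollary 7.** *For every integer $k\ge5$, the least dimension of an operator space $E$ with $d_{SK}(E)\ge\frac12\sqrt k$ is $k-2$. For instance, the value $2$ is first reached in dimension $14$.*

**Proof.** The space $Z_{k-2}$ has this property. If $n\le k-3$, then $4\alpha_n^2\le n+2+1/n<k$. ∎

## §3. On separated families of $n$-dimensional operator spaces.

Junge and Pisier [JP] proved that $OS_n$ is not separable for $n\ge3$. The second half of the next proof follows their scheme of indexing spaces by sets of mutually distant tuples of matrices. Our tuples come from Lemma 5.

**Theorem 8.** *For every $n$ we have $\delta_n\le\rho_n^2\le(n+1)^2/4n$. For $n\ge3$ there is a continuum of spaces in $OS_n$, all isometric to $\ell_2^n$, whose mutual distances $d_{cb}$ are at least $(n+2)/4$.*

**Proof.** Let $(E_k)$ be a sequence in $OS_n$. Choose an Auerbach basis $(e_i^k)$ of $E_k$, with dual basis $(f_i^k)$. The map $v_{kl}:E_k\to E_l$ taking $e_i^k$ to $e_i^l$ satisfies
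$$\|v_{kl}\|_{cb}=\Big\|\sum_if_i^k\otimes e_i^l\Big\|.$$
Embed $E_k^*$ and $E_k$ completely isometrically in $C^*$-algebras $A_k$ and $A_k'$. Let $f_i$ and $e_i$ be the classes of $(f_i^k)$ and $(e_i^k)$ in the $C^*$-ultraproducts $A=\prod A_k/\mathcal U$ and $A'=\prod A_k'/\mathcal U$.

Duality commutes with ultraproducts of $n$-dimensional operator spaces [P1, Lemma 14]. So $t=\sum f_i\otimes e_i$ represents the identity of $\operatorname{span}(e_i)$, and $\|t\|_{\min}=1$.

The two formulas
$$\lim_{k,\mathcal U}\lim_{l,\mathcal U}\Big\|\sum_ra_r^k\otimes b_r^l\Big\|\qquad\text{and}\qquad\lim_{k,\mathcal U}\lim_{l,\mathcal U}\Big\|\sum_ra_r^l\otimes b_r^k\Big\|$$
define $C^*$-seminorms of $\sum_ra_r\otimes b_r\in A\otimes A'$. At $t$, both are therefore at most $\rho_n$. Hence
$$\lim_{k,\mathcal U}\lim_{l,\mathcal U}d_{cb}(E_k,E_l)\le\lim_{k,\mathcal U}\lim_{l,\mathcal U}\|v_{kl}\|_{cb}\|v_{lk}\|_{cb}\le\rho_n^2 .$$
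This proves the first assertion.

For the second, we construct $n$-tuples of matrices $y^m=(y_i^m)$, $m\ge1$, with the following properties.

(a) The map $z_i\mapsto y_i^m$ is completely contractive.

(b) $|\operatorname{tr}(y_i^m(y_j^m)^*)-\delta_{ij}/n|\le1/m$ for all $i,j$.

(c) $\|\sum_iy_i^m\otimes\overline{(gy^l)_i}\|\le\mu+1/m$ for all $l<m$ and $g\in U(n)$.

Suppose $y^1,\dots,y^{m-1}$ have been chosen. Let $e_i$ be the continuous matrix valued function $g\mapsto\bigoplus_{l<m}\overline{(gy^l)_i}$ on $U(n)$. These functions lie in a nuclear $C^*$-algebra, so their span has exactness constant $1$. By (a) and Lemma 6 (i), applied to the spherical tuples $\overline{gz}$, we have $\|\sum x_i\otimes e_i\|\le\mu$.

Apply Lemma 5 with $\varepsilon=1/m$. Each of the resulting tuples $(c_k\varphi_k(u_{1i}))_i$ satisfies (a) and (c). Since $\tau(x_ix_j)=\delta_{ij}/n$, it also satisfies (b) for a suitable $k$. We take this tuple as $y^m$. For $m=1$ condition (c) is empty, and we take $c_k=1$.

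By flipping the factors, conjugating, and replacing $g$ by $g^*$, we see that (c) holds for all $l\ne m$.

For an infinite set $S\subset\mathbf N$, let $E_S$ be the span of the operators
$$e_i^S=\bigoplus_{l\in S}\bigoplus_{g\in U(n)}(gy^l)_i .$$
The group $U(n)$ acts on the coefficients by complete isometries, and $E_S\neq0$ by (b). So $E_S$ is $n$-dimensional and isometric to $\ell_2^n$.

Suppose that $S\setminus S'$ and $S'\setminus S$ are both infinite, and let $v:E_S\to E_{S'}$ be an isomorphism. Write $ve_i^S=\sum_jv_{ij}e_j^{S'}$. After composing with an element of $U(n)$, we may assume that $(v_{ij})$ is positive definite.

Let $m\in S'\setminus S$. By (c), $\|\sum\overline{y_i^m}\otimes e_i^S\|\le\mu+1/m$. On the other hand, by (1),
$$\Big\|\sum_i\overline{y_i^m}\otimes ve_i^S\Big\|\ge\Big|\sum_{i,j}v_{ij}\operatorname{tr}\big(y_j^m(y_i^m)^*\big)\Big|.$$
Letting $m\to\infty$ and using (b), we get $\|v\|_{cb}\ge\operatorname{Tr}(v)/n\mu$. In the same way $\|v^{-1}\|_{cb}\ge\operatorname{Tr}(v^{-1})/n\mu$. Since $\operatorname{Tr}(v)\operatorname{Tr}(v^{-1})\ge n^2$, we conclude that
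$$d_{cb}(E_S,E_{S'})\ge\mu^{-2}=\frac{n+2}4 .$$
Finally, let $S$ run over a continuum of infinite sets with pairwise finite intersections. ∎

**Remark.** The set of Hilbertian spaces in $OS_n$ also has diameter $n$ (see [P1]). Theorem 8 shows that the same two bounds hold for its critical value.

## §4. On the remaining gap.

The term $1/n$ in our upper bound arises because Theorem 1 treats all $n^k$ words of length $k$ as independent. In the tracial situation they satisfy quadratic relations, and the term can be removed.

**Proposition 9.** *Let $n\ge2$, and let $a_i,b_i\in B(H)$ satisfy $\sum_1^na_ib_i=\sum_1^nb_ia_i=1$. Then the map $T:Q\mapsto\sum a_iQb_i$ has norm at least $2/\sqrt{n+2}$ on the Hilbert–Schmidt operators. For $n\ge3$, equality holds when $a_i=b_i=x_i$.*

**Proof.** Let $F_0\subset H$ be a line. Put $F_{k+1}=\sum_ia_iF_k$ for $k$ even, and $F_{k+1}=\sum_ib_iF_k$ for $k$ odd. The two relations give $F_k\subset F_{k+2}$. Let $P_k$ be the orthogonal projection onto $F_k$, and let $D_k=\dim F_k$.

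We first bound $D_k$. For this count, label the $b$'s in reverse order. Both relations then have the form $\sum_i(\text{letter }i)(\text{letter }n+1-i)=1$. Consider an alternating word in which the label $1$ is immediately followed by the label $n$. It is a linear combination of a word shorter by two letters and of lexicographically larger words of the same length.

Hence $D_k\le D_{k-2}+N_k$, where $N_k$ counts the words in $\{1,\dots,n\}^k$ with no factor $1n$. These numbers satisfy $N_{k+1}=nN_k-N_{k-1}$. Define $q\ge1$ by $q+q^{-1}=n$. Then
$$\Sigma=\sum_kD_ks^{2k}<\infty\qquad\text{for }0<s<q^{-1/2}.$$

Let $k$ be even and $l$ odd. If $l>k$, then $P_la_iP_k=a_iP_k$. If $k>l$, then $P_kb_iP_l=b_iP_l$. In both cases the relations give
$$\operatorname{Tr}(P_lT(P_k))=D_{\min(k,l)} .$$
If $k$ and $l$ have the same parity, then $\operatorname{Tr}(P_kP_l)=D_{\min(k,l)}$.

Put $Q=\sum_{k\text{ even}}s^kP_k$ and $Q'=\sum_{l\text{ odd}}s^lP_l$. Summing geometric series, we find
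$$\langle TQ,Q'\rangle=\frac s{1-s^2}\,\Sigma,\qquad\|Q\|_2^2+\|Q'\|_2^2=\frac{1+s^2}{1-s^2}\,\Sigma .$$
Therefore $\|T\|\ge2s/(1+s^2)$. As $s\to q^{-1/2}$, this tends to $2/\sqrt{n+2}$. The case of equality is Lemma 6 (i). ∎

**Remark.** Let $M$ be a finite von Neumann algebra and let $t=\sum_1^na_i\otimes b_i\in M\otimes M^{op}$. Suppose that $t$ acts on $L_2(M)$ with norm $N$ and maps the trace vector $1$ to $N1$. Then $\sum a_ib_i=\sum b_ia_i=N$, and Proposition 9 gives the optimal inequality
$$N\le\tfrac12\sqrt{n+2}\,\|t\|_{\min}.$$
Proposition 9 is the counterpart, for general tuples, of Pisier's inequality $\|\sum u_i\otimes\bar u_i\|\ge2\sqrt{n-1}$ for unitaries [P2].

For $n=2$ the hypothesis on the trace vector cannot be dropped. The failure of exactness in the lowest dimension was discovered by Scherer [S], who found a three dimensional operator system that is not exact (see also Harris [H]). His construction also uses matrices over a free group algebra. The point of the next statement is that it identifies $OH_2$ as an example.

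**Proposition 10.** *We have $d_{SK}(OH_2)>1$. In particular $\alpha_n\neq\frac12\sqrt{n+2}$ for $n=2$.*

**Proof.** Let $G$ be the free group on generators $g_{jk}$, $1\le j<k\le4$, and put $g_{kj}=g_{jk}^{-1}$. Fix $0<t_1<t_2<t_3<t_4<\pi/2$ and let $s_j=\sin t_j$. In $M=M_4(VN(G))$, consider the self-adjoint elements
$$a_1=\operatorname{diag}(\cos t_j),\qquad a_2=\operatorname{diag}(s_j)+\varepsilon\sum_{j\ne k}e_{jk}\otimes\lambda(g_{jk}).$$
The algebra $M$ embeds in a tracial ultraproduct, preserving the trace [W]. By (7), it suffices to show that for small $\varepsilon>0$ the map
$$T_\varepsilon\xi=a_1\xi a_1+a_2\xi a_2$$
has a larger norm on $L_2(M)$ than on the Hilbert–Schmidt operators on $\mathbf C^4\otimes\ell_2(G)$.

In both cases $\xi$ is a $4\times4$ matrix with entries in a Hilbert $G$-bimodule. This bimodule is $\ell_2(G)$ in the first case, and the space of Hilbert–Schmidt operators on $\ell_2(G)$ in the second. Let $\pi(g)\zeta=g\zeta g^{-1}$ be the conjugation representation on it.

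Write $T_\varepsilon=T_0+\varepsilon V_1+\varepsilon^2V_2$. The operator $T_0$ multiplies the entry $\xi_{jk}$ by $\cos(t_j-t_k)$. So its spectrum is a finite subset of $(0,1]$, and the eigenspace for $1$ consists of the diagonal matrices. Let $P$ be the projection onto this eigenspace. Then $PV_1P=0$, and taking a Schur complement gives
$$\|T_\varepsilon\|=1+\varepsilon^2\max\operatorname{sp}(W)+O(\varepsilon^3),\qquad W=PV_2P+PV_1(1-T_0)^{-1}V_1P.\tag9$$
Here $W$ acts on the range of $P$, and the inverse is taken on the range of $1-P$.

For $\xi=\operatorname{diag}(\xi_j)$ and $j\ne k$, we have $(V_1\xi)_{jk}=s_kg_{jk}\xi_k+s_j\xi_jg_{jk}$. It follows that
$$\langle W\xi,\xi\rangle=\sum_jw_{jj}\|\xi_j\|^2+\sum_{j\ne k}w_{jk}\langle\pi(g_{jk})\xi_k,\xi_j\rangle,$$
where
$$w_{jj}=\sum_{k\ne j}\frac{2s_j^2}{1-\cos(t_j-t_k)},\qquad w_{jk}=1+\frac{2s_js_k}{1-\cos(t_j-t_k)}\quad(j\ne k).$$
The matrix $(w_{jk})$ is symmetric and has positive entries. Let $r$ be its Perron eigenvalue and $(f_j)$ a positive eigenvector. Then
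$$r\|\xi\|^2-\langle W\xi,\xi\rangle=\sum_{j<k}w_{jk}f_jf_k\Big\|\frac{\xi_j}{f_j}-\pi(g_{jk})\frac{\xi_k}{f_k}\Big\|^2.\tag{10}$$

In the first case, (10) vanishes for $\xi_j=f_j\delta_e$. So $\max\operatorname{sp}(W)=r$.

In the second case, $\pi$ is a multiple of the regular representation. If $\max\operatorname{sp}(W)$ were equal to $r$, then (10) would produce unit vectors almost invariant under both $\pi(g_{12}g_{23}g_{31})$ and $\pi(g_{12}g_{24}g_{41})$. This is impossible, since these two elements generate a nonabelian free group. So $\max\operatorname{sp}(W)<r$, and (9) completes the proof. ∎

We are left with the following question, which we have not been able to settle.

**Problem.** Is $\alpha_n=\rho_n=\frac12\sqrt{n+2}$ for all $n\ge3$, or at least for all large $n$? By Theorem 8 and Corollary 3, a positive answer would also give $\delta_n=d_{SK}(OH_n)^4=(n+2)/4$.
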